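\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\val}{\mathsf{val}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\dist}[1]{\mathcal{D}(#1)}
\newcommand{\turn}[1]{\mathtt{turn}(#1)}

\begin{document}
\title{A Short Proof that Obligation Blackwell Games Are Determined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee and Piterman extended Blackwell games with obligations,
probability thresholds that are attached to configurations. They defined
the values of the two players through a pair of turn-based games and proved
that, for Borel objectives, these values add up to one. Their proof
translates winning strategies from one game to the other, with a separate
construction for each player and three cases in each construction.

We give a short proof of the same theorem that constructs no strategy. If
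the values do not add up to one, then the same player has winning strategies
in both turn-based games. An inequality about a single round allows us to
lead both strategies along one path, which then belongs both to the
objective and to its complement. The only results we quote are the minimax
theorem and determinacy of turn-based Borel games.
\end{abstract}

\section{Introduction}

Specifications of probabilistic systems often measure a set of paths,
compare the result with a threshold, and use the answer in a further
measurement. In p-automata \cite{HPW12} these operations can alternate
without bound. To give such automata a semantics, Chatterjee and Piterman
\cite{CP17} introduced \emph{obligation Blackwell games}. A configuration of
such a game may carry an obligation ${>}q$ or ${\geq}q$. It is then worth
$1$ to Player~0 if what she can secure from there passes the threshold, and
$0$ if it does not.

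The value of Player~0 in a game $G$ is defined by a turn-based game
$\turn{G}$, in which she defends a numerical claim round after round. The
value of Player~1 is defined in the same way from the dual game $G^*$. The
main theorem of \cite{CP17} is determinacy: the two values add up to $1$.
This is what makes p-automata closed under complementation.

It is easy to see that $G$ and $G^*$ are complementary over a single step.
The problem is to pass from single steps to infinite plays. For example,
take one configuration with a self-loop and the obligation
${\geq}\frac{1}{2}$. Both $0$ and $1$ are locally consistent values for it,
in $G$ as well as in $G^*$, and only the objective decides between them. So
a proof has to keep track of winning strategies and not merely of values.

The proof in \cite{CP17} does this by two simulations. One turns a winning
strategy of Player~0 in $\turn{G}$ into a winning strategy of Player~1 in
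$\turn{G^*}$. The other, which has a different invariant and its own error
terms, starts from a winning strategy of Player~1. Each simulation splits
into three cases, because the order in which the moves of the two games are
interleaved depends on the obligation.

Here we start from two winning strategies of the \emph{same} player, one in
each game, and construct just one path. We summarize what a strategy does in
a whole round by one number for each successor, namely the extreme claim
with which it lets the play arrive there. These numbers satisfy a one-step
inequality (Lemma~\ref{lem:round}), which concerns one round of one game.
Together with one-step duality (Lemma~\ref{lem:dual}), the inequality yields
a successor to which both plays can proceed. The moves of the two games are
never interleaved, and there are no error terms to maintain. The
construction of the path does not mention obligations, and it proves both
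inequalities of the theorem at once.

\medskip
\noindent{\em Related works.}
The model and the theorem are due to Chatterjee and Piterman. We follow
Section~3 of the arXiv version of \cite{CP17}, and know of no proof other
than theirs. Their turn-based game adapts the one with which Martin proved
determinacy of Blackwell games \cite{Mar98}; see \cite{MS98,FS22} for
extensions of his method to stochastic games. Taking the infimum of the
claims that a strategy of Player~1 accepts is Martin's idea. It is also used
in \cite{CP17}, and we use it in Lemma~\ref{lem:round}. Moving to a
successor at which two claims have a large sum occurs in the first
simulation of \cite{CP17}. It also resembles the pathwise proof that lower
expectations do not exceed upper ones in game-theoretic probability
\cite{SV19}. For Martin's game over a fixed measure, Crone et
al.~\cite{CFJSS19} discuss the symmetry between the players in terms of
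inner and outer measure. Passing from a property of single rounds to an
infinite game is a familiar theme, as in Galvin's duality for point-open
games \cite{Gal78} and in the work of Bordais, Bouyer, and Le~Roux
\cite{BBL21}. Our contribution is the symmetric argument that replaces both
simulations.

\section{Background}

We write $\dist{S}$ for the set of finitely supported probability
distributions on $S$. Functions are compared pointwise. Suprema and infima
are taken in $[0,1]$, so $\sup\emptyset=0$ and $\inf\emptyset=1$.

\paragraph{Blackwell Games}
A Blackwell game consists of a countable set $V$ of configurations, finite
nonempty action sets $A_0$ and $A_1$, a transition function
$R:V\times A_0\times A_1\to\dist{V}$, and a Borel objective
$\alpha\subseteq V^\omega$. A \emph{prefix} is a word $u\in V^+$. Functions
on configurations are applied to a prefix through its last letter. Let
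$\suc(u)$ be the set of those $v$ with $R(u,a_0,a_1)(v)>0$ for some $a_0$
and $a_1$. For $f:\suc(u)\to[0,1]$ put
\[
M_u(f)=\max_{d_0\in\dist{A_0}}\ \min_{d_1\in\dist{A_1}}\
\sum_{a_0,a_1,v} d_0(a_0)\,d_1(a_1)\,R(u,a_0,a_1)(v)\,f(v).
\]
Clearly $M_u$ is monotone, and $M_u(\lambda f)=\lambda M_u(f)$ for
$\lambda\in[0,1]$.

\begin{theorem}[von Neumann \cite{Neu28}]\label{thm:minimax}
Exchanging the maximum and the minimum does not change $M_u(f)$.
\end{theorem}

\paragraph{Turn-Based Games}
A turn-based game is played on a directed graph of arbitrary cardinality.
Every vertex belongs to one of two players, who chooses the next vertex. A
player who has to move and cannot do so loses. Strategies are pure and may
depend on the entire history. The game is \emph{Borel} if the infinite plays
won by Player~0 form a Borel set in the product of the discrete topologies.

\begin{theorem}[Martin \cite{Mar75}]\label{thm:borel}
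From every vertex of a Borel turn-based game, one of the players has a
winning strategy.
\end{theorem}

The usual statement \cite[Theorem~20.5]{Kec95} has alternating moves and no
dead ends. Ours follows by adding dummy moves, since getting stuck is an
open condition.

\section{Obligation Blackwell Games}

We recall the definitions of \cite{CP17}. An \emph{obligation Blackwell
game} $G$ is a Blackwell game together with a function $O$ on $V$. Each
$O(v)$ is either $\bot$ (no obligation) or ${\bowtie}q$, where
${\bowtie}\in\{>,\geq\}$ and $q\in[0,1]$.

The turn-based game $\turn{G}$ proceeds in rounds. A round starts from a
pair $(u,r)$ of a prefix $u$ and a \emph{claim} $r\in(0,1]$, and has three
steps.
\begin{enumerate}
\item A \emph{bar} $c$ is set. If $O(u)=\bot$ then $c=r$. If $O(u)={>}q$
then $c=q$. If $O(u)={\geq}q$ then Player~1 chooses $c\in(0,q)$.
\item Player~0 chooses an \emph{offer} $f:\suc(u)\to[0,1]$ with $M_u(f)>c$.
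\item Player~1 chooses $v\in\suc(u)$ with $f(v)>0$. The round ends in
$(uv,f(v))$, where the next one starts.
\end{enumerate}
The prefixes along an infinite play converge to a word in $V^\omega$, and
Player~0 wins the play if and only if this word is in $\alpha$. The word
depends continuously on the play, so $\turn{G}$ is Borel.\footnote{The
intermediate positions of a round are written $(u,c,\epsilon)$ and $(u,c,f)$
in \cite{CP17}. We make two boundary conventions explicit. A player with no
move loses, and the bar $c=0$ is admitted at an obligation ${>}0$. The edge
relation in \cite{CP17} calls for this bar, although the list of
configurations there omits it. Without it, ${>}0$ could never be met.}
Let
\[
s(G,w)=\sup\{r\in(0,1] \mid \text{Player~0 wins $\turn{G}$ from $(w,r)$}\}.
\]
Lowering $r$ can only add to her options in the first round. So she wins for
all $r<s(G,w)$, and by Theorem~\ref{thm:borel} Player~1 wins for all
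$r>s(G,w)$.

If $O(w)=\bot$, the \emph{value} $\val_0(G,w)$ is defined to be $s(G,w)$. If
$O(w)={\bowtie}q$, it is defined to be $1$ when $s(G,w)\bowtie q$ and $0$
otherwise. In fact $\val_0(G,w)=s(G,w)$ in this case too. The initial claim
is ignored at an obligation, so $s(G,w)\in\{0,1\}$. The comparison with $q$
could change $1$ to $0$ only for ${>}1$, and $0$ to $1$ only for ${\geq}0$.
But at ${>}1$ Player~0 has no offer, so $s(G,w)=0$, and at ${\geq}0$
Player~1 has no bar to choose, so $s(G,w)=1$.

The \emph{dual game} $G^*$ has the same configurations as $G$. Its action
sets are exchanged, with $R^*(v,a_1,a_0)=R(v,a_0,a_1)$, and its objective is
$V^\omega\setminus\alpha$. An obligation ${>}q$ becomes ${\geq}(1-q)$, an
obligation ${\geq}q$ becomes ${>}(1-q)$, and $\bot$ is unchanged. The value
of Player~1 is $\val_1(G,w)=\val_0(G^*,w)$. In $\turn{G^*}$, as in
$\turn{G}$, the name Player~0 refers to the player who makes the offers.

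\section{Determinacy}

For a prefix $u$ and $b:\suc(u)\to[0,1]$, define the one-step value
\[
F_u(b)=
\begin{cases}
M_u(b) & \text{if } O(u)=\bot,\\
1 & \text{if } O(u)={\bowtie}q \text{ and } M_u(b)\bowtie q,\\
0 & \text{otherwise.}
\end{cases}
\]
Like $M_u$, the function $F_u$ is monotone. Let $M^*_u$ and $F^*_u$ be the
corresponding functions of $G^*$.

\begin{lemma}\label{lem:dual}
For all $u$ and $b$ we have $F^*_u(b)=1-F_u(1-b)$.
\end{lemma}

\begin{proof}
Let $m=M_u(1-b)$. Theorem~\ref{thm:minimax} gives $M^*_u(b)=1-m$, which
settles the case $O(u)=\bot$. For obligations, note that exactly one of
$m>q$ and $1-m\geq 1-q$ holds, and exactly one of $m\geq q$ and $1-m>1-q$.
\end{proof}

Let $\sigma$ be a winning strategy of Player~$i$ from some initial pair in
$\turn{G}$. A \emph{$\sigma$-history} is a sequence of finitely many
complete rounds, possibly none, that starts from this pair and agrees with
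$\sigma$. Given a $\sigma$-history $h$ ending in $(u,r)$ and
$v\in\suc(u)$, let $X_h(v)$ be the set of all $r'$ such that one more round
extends $h$ to a $\sigma$-history ending in $(uv,r')$. Put
\[
b_h(v)=\sup X_h(v)\ \text{ if } i=0,
\qquad\qquad
b_h(v)=\inf X_h(v)\ \text{ if } i=1.
\]

\begin{lemma}\label{lem:round}
If $i=0$ then $F_u(b_h)\geq r$. If $i=1$ then $F_u(b_h)\leq r$.
\end{lemma}

\begin{proof}
Let $m=M_u(b_h)$, and let $c$ be any bar that can be set after $h$ in
agreement with $\sigma$. Since $\sigma$ is winning, it is never stuck.
\begin{itemize}
\item If $i=0$ then $m>c$. Indeed, $\sigma$ makes an offer $f$ with
$M_u(f)>c$, and $f\leq b_h$ because every positive $f(v)$ belongs to
$X_h(v)$.
\item If $i=1$ then $m\leq c$. Otherwise $\lambda b_h$ is a legal offer for
some $\lambda\in(0,1)$. The reply $v$ of $\sigma$ to this offer gives a
positive element $\lambda b_h(v)$ of $X_h(v)$, which is smaller than
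$b_h(v)=\inf X_h(v)$.
\end{itemize}
If $O(u)=\bot$, this is the lemma, as $c=r$. At an obligation it suffices to
show that $m$ passes the threshold when $i=0$ and fails it when $i=1$. For
${>}q$ this holds because $c=q$. For ${\geq}q$ and $i=0$, every $c\in(0,q)$
can be set, so $m\geq q$. For ${\geq}q$ and $i=1$, the strategy $\sigma$
sets some $c<q$, so $m<q$.
\end{proof}

We can now lead two winning strategies along a common path.

\begin{theorem}\label{thm:main}
Every obligation Blackwell game $G$ and prefix $w$ satisfy
\[
\val_0(G,w)+\val_1(G,w)=1.
\]
\end{theorem}

\begin{proof}
Suppose that $s(G,w)+s(G^*,w)\neq 1$. If the sum exceeds $1$, let $i=0$ and
read $\gtrless$ as $>$. Otherwise let $i=1$ and read $\gtrless$ as $<$.
Choose claims $r_0$ and $t_0$ slightly below $s(G,w)$ and $s(G^*,w)$ in the
first case, and slightly above them in the second, so that
$r_0+t_0\gtrless 1$. Then Player~$i$ has a winning strategy $\sigma$ from
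$(w,r_0)$ in $\turn{G}$ and a winning strategy $\tau$ from $(w,t_0)$ in
$\turn{G^*}$.

Call a $\sigma$-history $h$ and a $\tau$-history $k$ \emph{matched} if they
end in $(u,r)$ and $(u,t)$, with the same prefix $u$ and with
$r+t\gtrless 1$. The two histories with no rounds are matched. For matched
$h$ and $k$, Lemma~\ref{lem:round}, applied to $G$ and to $G^*$, gives
$F_u(b_h)+F^*_u(b_k)\gtrless 1$. By Lemma~\ref{lem:dual} this says that
$F_u(b_h)\gtrless F_u(1-b_k)$. As $F_u$ is monotone, some $v\in\suc(u)$
satisfies
\[
b_h(v)+b_k(v)\gtrless 1 .
\]
Both summands are positive if $i=0$, and both are below $1$ if $i=1$. Hence
$X_h(v)$ and $X_k(v)$ are nonempty. Since the inequality is strict, they
contain elements $r'$ and $t'$ with $r'+t'\gtrless 1$. That is, $h$ and $k$
extend by one round to matched histories.

Repeating this step gives an infinite play of $\turn{G}$ that agrees with
$\sigma$ and an infinite play of $\turn{G^*}$ that agrees with $\tau$, with
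the same limit $p\in V^\omega$. Player~$i$ wins both. But Player~0 wins the
first exactly when $p\in\alpha$ and the second exactly when $p\notin\alpha$,
a contradiction.
\end{proof}

\section{Conclusions and Future Work}

We derived determinacy of obligation Blackwell games from two facts about a
single round and the construction of one path. The assumption that $\alpha$
is Borel served only to obtain the two strategies of Player~1. Thus the
argument shows that $\val_0(G,w)+\val_1(G,w)\leq 1$ for every objective,
with equality whenever $\turn{G}$ and $\turn{G^*}$ are determined.

Chatterjee and Piterman also characterize the value by choice sets, for
Markov chains and for finite turn-based stochastic parity games, and base
their algorithms on this characterization. We have not treated these
results. It would be interesting to see whether Lemma~\ref{lem:round}
shortens their proofs as well.

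\begin{thebibliography}{99}

\bibitem{BBL21}
B.~Bordais, P.~Bouyer, and S.~Le~Roux.
From local to global determinacy in concurrent graph games.
arXiv:2107.04081, 2021.

\bibitem{CP17}
K.~Chatterjee and N.~Piterman.
Obligation Blackwell games and p-automata.
\emph{Journal of Symbolic Logic}, 82(2):420--452, 2017.
arXiv:1206.5174.

\bibitem{CFJSS19}
L.~Crone, L.~Fishman, S.~Jackson, H.~Schuerger, and D.~Simmons.
The measure game.
arXiv:1910.11181, 2019.

\bibitem{FS22}
J.~Flesch and E.~Solan.
Stochastic games with general payoff functions.
arXiv:2208.12096, 2022.

\bibitem{Gal78}
F.~Galvin.
Indeterminacy of point-open games.
\emph{Bulletin de l'Acad\'emie Polonaise des Sciences}, 26:445--449, 1978.

\bibitem{HPW12}
M.~Huth, N.~Piterman, and D.~Wagner.
p-Automata: New foundations for discrete-time probabilistic verification.
\emph{Performance Evaluation}, 69:356--378, 2012.

\bibitem{Kec95}
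A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{MS98}
A.~Maitra and W.~Sudderth.
Finitely additive stochastic games with Borel measurable payoffs.
\emph{International Journal of Game Theory}, 27:257--267, 1998.

\bibitem{Mar75}
D.~A. Martin.
Borel determinacy.
\emph{Annals of Mathematics}, 102:363--371, 1975.

\bibitem{Mar98}
D.~A. Martin.
The determinacy of Blackwell games.
\emph{Journal of Symbolic Logic}, 63(4):1565--1581, 1998.

\bibitem{Neu28}
J.~von Neumann.
Zur Theorie der Gesellschaftsspiele.
\emph{Mathematische Annalen}, 100:295--320, 1928.

\bibitem{SV19}
G.~Shafer and V.~Vovk.
\emph{Game-Theoretic Foundations for Probability and Finance}.
Wiley, 2019.

\end{thebibliography}
\end{document}
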